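\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\eps{\epsilon}

\begin{document}

\title{The Exact Sample Complexity of Finding\\ an Atypical Population}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each of infinitely many populations follows $P_1$ with probability $\pi$ and $P_0$ otherwise, and one that follows $P_1$ is to be found with error probability at most $\eps$. This paper determines the least expected number of samples for every pair of distributions, every prior and every positive error level, with no restriction on the procedure. We first show that it equals the value of an explicit linear program. We then give two formulas for this value. One is always correct within a factor of five. The other has a relative error that vanishes as $\pi\to0$, uniformly over all pairs of distributions. Earlier bounds required a tail condition and differed by a factor that is unbounded over pairs. Finally, we consider bounded samples when $\pi$, the distributions and the gap $\Delta$ between their means are all unknown. With $T=1/(\pi\Delta^2)$, we show that $O(T\log T+\Delta^{-2}\log\eps^{-1})$ samples suffice and that $T\log T$ cannot be replaced by a function of $T$ of smaller order. This closes a gap left by Jamieson, Haas and Recht.
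\end{abstract}

\section{Introduction}

This paper concerns the cost of locating one \emph{atypical} population in an unlimited supply. Population $i$ has a hidden label $X_i\in\{0,1\}$ and produces i.i.d.\ samples from $P_{X_i}$. The labels are independent, with $\P(X_i=1)=\pi$. We write $N^*$ for the least expected number of samples with which an index having label $1$ can be found, when an error probability of $\eps$ is tolerated.

Samples are spent in two ways. Roughly $\pi^{-1}$ typical populations must be dismissed, and one atypical population must be confirmed. Malloy, Tang and Nowak \cite{MTN} proved bounds that reflect both costs. For small $\pi$ and $\eps$, their main results read approximately
\begin{equation}\label{eq:old}
\frac1\pi\max\left\{1,\frac1{D(P_0\|P_1)}\right\}+\frac{\log\frac1{\pi\eps}}{D(P_1\|P_0)}
\;\lesssim\; N^*\;\lesssim\;
\frac{C_1}{\pi}+\frac{\log\frac1{\pi\eps}}{D(P_1\|P_0)}+C_2,
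\end{equation}
where $D$ is the Kullback--Leibler divergence. The lower bound was proved for procedures that apply the same test to each population and never return to one. The upper bound needs a tail condition on the log-likelihood ratio, and $C_1,C_2$ depend on the distributions. The ratio of the two sides can be arbitrarily large.

The main contribution of the present work is to close this gap and remove these hypotheses. Theorem~\ref{thm:exact} gives $N^*$ exactly, as the best member of a family of lower bounds. Theorem~\ref{thm:five} evaluates it within a factor of five over the whole range of parameters. Theorem~\ref{thm:sharp} evaluates it with the sharp constant and with an error bound that does not involve the distributions. In particular, the correct coefficient of $\pi^{-1}$ is $(1-\eps)K$, where
\begin{equation}\label{eq:K}
K=\exp\left(\sum_{n\ge1}\frac{1-\mathrm{TV}(P_0^{\otimes n},P_1^{\otimes n})}{n}\right)
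\end{equation}
and $\mathrm{TV}$ is total variation distance. The order of $K$ is set by the Hellinger distance, and can differ from that suggested by \eqref{eq:old}. We then turn to procedures that know neither the prior nor the distributions. Theorems~\ref{thm:adapt} and \ref{thm:sum} give matching bounds on the price of this ignorance.

\subsection{Motivating Applications}

The model has been used for finding a free radio channel \cite{LPXG,MTN} and for hiring a reliable worker from a crowd \cite{JHR}. In such problems much of the evidence may come from infrequent but decisive observations, such as a decoded packet on a busy channel. Such observations can make a Kullback--Leibler divergence very large while the search remains slow. This calls for bounds that hold uniformly over distributions. Also, the fraction of good candidates and their advantage over the rest are seldom known in advance.

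\subsection{Related Work}

Lai, Poor, Xin and Georgiadis \cite{LPXG} showed that a CUSUM rule, which is a series of sequential probability ratio tests (S-SPRT), is optimal among procedures that never return to a population. Chandrasekaran and Karp \cite{CK} proved an optimality result for coins with returns allowed, and Bayraktar and Kravitz \cite{BK} treated Brownian observations. The rule analyzed in Section~\ref{sec:sprt} is that of \cite{LPXG}, with an initial randomization.

The closest refinement of \cite{MTN} is by Geng, Xu and Lai \cite[Sec.~II-B]{GXL}. For a fixed pair of mutually absolutely continuous distributions with finite divergence, they express the first-order cost of the CUSUM rule as $\pi\to0$ through the mean length and error probabilities of one of its tests. The limit for that rule and a fixed pair can be identified from their expression by classical fluctuation theory. Our bounds are non-asymptotic, uniform over all pairs, and valid for all procedures. The number $1/K$ itself is Lorden's $\mathcal L$-number \cite{Lorden}. For tests with a fixed sample size, formulas that are accurate within universal constants were found by Pensia, Jog and Loh \cite{PJL}.

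For unknown parameters, Jamieson, Haas and Recht \cite[Theorem~8]{JHR} obtained the upper bound $O(T\log T\cdot\log(\eps^{-1}\log T))$, against a lower bound of order $T$. We remove the last factor and show that the factor $\log T$ is necessary. Logarithmic gaps also appear in related bandit problems with a known quantile \cite{GS} or finitely many arms \cite{LC}.

Several of our tools are classical. Lemma~\ref{lem:occ} is a discrete Tanaka formula. The functions in \eqref{eq:h} are hockey-stick divergences \cite{SV}. The Lagrangian argument in Appendix~A is in the tradition of \cite{WW}, and the use of the maximum of a random walk in optimal stopping goes back to \cite{DLT}.

\section{Problem Setup}

Let $P_0\neq P_1$ be arbitrary probability measures, with densities $p_0,p_1$ relative to a common measure. Integrals written without a differential are taken against that measure. The supports may differ and the divergences may be infinite.

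A \emph{procedure} decides at each step which population to sample, using the past and independent randomness. It may return to any population. After an almost surely finite number $N$ of samples it outputs an index $I$, which it need not have sampled. Put $P_e=\P(X_I=0)$ and
\[
N^*=\inf\{\E[N]:P_e\le\eps\}.
\]
A blind guess has $P_e=1-\pi$, so we assume $0<\pi<1$ and $0<\eps<1-\pi$. Define
\[
\rho=\frac{1-\pi}{\pi},\qquad \gamma=\rho\,\frac{1-\eps}{\eps}>1,\qquad \ell=\log\gamma,\qquad
\eta=(1-\eps)\Big(1-\frac1\gamma\Big)=1-\frac{\eps}{1-\pi}.
\]
The parameter $\delta$ of \cite{MTN} is $\eps/(1-\eps)$.

For a single population, $\P_x$ and $\E_x$ refer to label $x$. Let $L=\log(p_1/p_0)\in[-\infty,\infty]$ be the log-likelihood ratio of one sample, and let $S_n$ be that of the first $n$ samples, with $S_0=0$. A \emph{test} consists of a finite, possibly randomized, stopping time $\tau$ and an acceptance event $A$ determined by time $\tau$. We write $\alpha_x=\P_x(A)$. Applying a test to successive populations until one is accepted gives, as in \cite{MTN},
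\begin{equation}\label{eq:repeat}
\E[N]=\frac{\E_1[\tau]+\rho\,\E_0[\tau]}{\alpha_1+\rho\alpha_0},\qquad
P_e=\frac{\rho\alpha_0}{\alpha_1+\rho\alpha_0}.
\end{equation}
For any event $F$ determined by time $\tau$, a change of measure gives
\begin{equation}\label{eq:com}
\E_1[e^{-S_\tau};F]=\P_0(F,\;S_\tau>-\infty).
\end{equation}

The distributions enter our bounds through the functions
\begin{equation}\label{eq:h}
h_1(t)=\int(p_1-e^tp_0)^+-(1-e^t)^+,\qquad h_0(t)=e^{-t}h_1(t).
\end{equation}
Thus $h_1(t)=\int(p_1-e^tp_0)^+$ for $t\ge0$ and $h_1(t)=\int(e^tp_0-p_1)^+$ for $t\le0$, with $h_1(-\infty)=0$. Both functions are continuous, nonnegative and positive at $0$. Both are nondecreasing to the left of $0$ and nonincreasing to the right. Exchanging $P_0$ and $P_1$ turns $h_1(t)$ into $h_0(-t)$. Integrating first in $t$ shows that
\begin{equation}\label{eq:ints}
\int_\R h_1(t)\,dt=D(P_1\|P_0),\qquad \int_\R h_0(t)\,dt=D(P_0\|P_1),\qquad \int_\R e^{-t/2}h_1(t)\,dt=4H^2,
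\end{equation}
where $H^2=1-\int\sqrt{p_0p_1}$ is the squared Hellinger distance. We also use
\begin{equation}\label{eq:bhat}
\E_1[e^{-S_n/2}]=\E_0[e^{S_n/2}]=(1-H^2)^n .
\end{equation}

\section{An Exact Lower Bound for Any Procedure}

Call a nonnegative measure $w$ on $[0,\infty)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\int h_1(t-x)\,w(dt)\le1+\rho e^{-x}\qquad\text{for all }x\in\R .
\end{equation}
Every admissible measure gives a lower bound, and the best of these bounds is exact.

\begin{thm}\label{thm:exact}
For all $P_0\ne P_1$, $0<\pi<1$ and $0<\eps<1-\pi$,
\[
N^*=(1-\eps)\max_{w\ \mathrm{admissible}}\int(1-e^{t-\ell})^+\,w(dt).
\]
\end{thm}
\begin{proof} See Appendix A. \end{proof}

To interpret \eqref{eq:adm}, consider a sample taken when the log-likelihood ratio of a population is $x$. The left side measures the progress that this sample makes. On the right, the term $1$ accounts for samples of atypical populations and the term $\rho e^{-x}$ for samples of typical ones. The constraint does not involve $\eps$. Section~\ref{sec:ex} solves the program in closed form in two cases.

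\section{S-SPRT Procedure and Explicit Formulas}\label{sec:sprt}

Consider the test
\begin{equation}\label{eq:sprt}
\tau=\min\{n\ge1:S_n\notin(0,\ell)\},\qquad A=\{S_\tau\ge\ell\}.
\end{equation}
By \eqref{eq:bhat}, $\tau$ has finite mean under both labels. We have $\alpha_1>0$ because $\P_1(L>0)>0$, and $\alpha_1\ge\gamma\alpha_0$ by \eqref{eq:com}. Repeating the test therefore has error probability $\eps'=\rho\alpha_0/(\alpha_1+\rho\alpha_0)\le\eps$.

The \emph{randomized S-SPRT} runs this series of tests with probability $(1-\pi-\eps)/(1-\pi-\eps')$, and otherwise makes a blind guess. Its error probability is exactly $\eps$. Since $1-\pi-\eps'=(1-\pi)(\alpha_1-\alpha_0)/(\alpha_1+\rho\alpha_0)$, its expected number of samples is
\begin{equation}\label{eq:NS}
N_{\mathrm S}=\eta\,\frac{\E_1[\tau]+\rho\,\E_0[\tau]}{\alpha_1-\alpha_0}.
\end{equation}
Omitting the randomization multiplies the cost by at most $1/\eta$.

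Our first formula uses the \emph{windowed divergences}
\[
D_x(r)=\max_{a\in\R}\int_a^{a+r}h_x(t)\,dt,\qquad r>0,\quad x\in\{0,1\}.
\]
Since $h_x$ is unimodal, the maximum is attained at some $a\in[-r,0]$. These quantities are finite and positive. By \eqref{eq:ints}, they increase to the two Kullback--Leibler divergences as $r\to\infty$.

\begin{thm}\label{thm:five}
Let $m=\min\{\ell,1\}$ and
\[
B=\eta\left(\frac{\rho\,m}{D_0(m)}+\frac{\ell}{D_1(\ell)}\right).
\]
For all $P_0\ne P_1$, $0<\pi<1$ and $0<\eps<1-\pi$,
\[
\tfrac25B\le N^*\le N_{\mathrm S}\le2B .
\]
\end{thm}
\begin{proof} See Appendix B. \end{proof}

The two windows have different lengths. Evidence beyond about one nat is wasted in dismissing a population, while evidence up to $\ell$ nats is useful in confirming one.

The second formula has the sharp constant. It uses $K$ from \eqref{eq:K} and
\[
R=\E_0\Big[\min\Big\{\gamma,\ \sup_{n\ge0}e^{S_n}\Big\}\Big]\in[1,1+\ell].
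\]

\begin{thm}\label{thm:sharp}
For all $P_0\ne P_1$, $0<\pi<1$ and $0<\eps<1-\pi$,
\[
\left(1-2\pi-\frac{\log\gamma}{\gamma-1}\right)\eta K(\rho+R)\;\le\;N^*\;\le\;N_{\mathrm S}\;\le\;\eta K(\rho+R).
\]
\end{thm}
\begin{proof} See Appendix C, which also proves the next two corollaries. \end{proof}

At $\pi=10^{-3}$ and $\eps=10^{-2}$, for instance, Theorem~\ref{thm:sharp} determines $N^*$ within $0.22\%$ for every pair of distributions.

\begin{cor}\label{cor:rare} {\bf Rare population.}
For every $P_0\ne P_1$ and $\eps\in(0,1)$, $\lim_{\pi\to0}\pi N^*=(1-\eps)K$. Moreover,
\[
\max\left\{1,\ \frac1{D(P_0\|P_1)},\ \frac1{D(P_1\|P_0)},\ \frac1{4H^2}\right\}\le K\le\frac1{H^2}.
\]
\end{cor}

\begin{cor}\label{cor:both} {\bf Rare population or small error.}
Fix $P_0\neq P_1$ with $D(P_1\|P_0)<\infty$. If $\pi$ and $\eps$ vary in any way such that $\gamma\to\infty$, then
\[
N^*=(1+o(1))(1-\eps)\left(K\,\frac{1-\pi}{\pi}+\frac{\log\gamma}{D(P_1\|P_0)}\right).
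\]
\end{cor}

\section{Sequential Thresholding with Unknown Parameters}

In this section and the next we use the setting of \cite{JHR}. Samples lie in $[0,1]$, the mean of $P_1$ exceeds that of $P_0$ by $\Delta>0$, and $\pi\le1/2$. The procedure knows none of $P_0,P_1,\Delta,\pi$. Put $T=1/(\pi\Delta^2)$.

A \emph{comparison} is a sample of a candidate population minus a sample of a fresh population that is never used again. Given the candidate's label, comparisons are i.i.d.\ in $[-1,1]$. Their mean is $-\pi\Delta$ for a typical candidate and $(1-\pi)\Delta$ for an atypical one.

The procedure is a sequence of trials $i=1,2,\dots$, each with a new candidate and a \emph{scale} $k\ge1$. Round $r=1,2,\dots$ of trial $i$ goes as follows.
\begin{enumerate}
\item Compute the average $V_r$ of $n_r=4^{k+2r}$ new comparisons.
\item If $V_r\ge\sqrt{2\log(i^2n_r/\eps)/n_r}$, output the candidate and stop.
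\item Otherwise, end the trial if $V_r<2^{-k-r}$, and go to round $r+1$ if not.
\end{enumerate}
The scales are set by weights $\omega_1\ge\omega_2\ge\dots>0$ with $\sum_k\omega_k\le1$. Trials are grouped into epochs $j=1,2,\dots$. For each $k=1,\dots,j$, epoch $j$ contains $\lceil(1/j+\omega_k)4^{j-k}\rceil$ trials at scale $k$.

Rounds of fresh samples come from sequential thresholding \cite{MTN}, the grid of scales from \cite{JHR}, and falling rejection thresholds from \cite{GM}. Unlike the procedure of \cite{JHR}, this one samples other populations while it holds a candidate.

\begin{thm}\label{thm:adapt}
Let $\eps\le1/3$ and $k_*=\lceil\log_2(2/\Delta)\rceil$. The procedure has $P_e\le\eps$ and, for an absolute constant $C$,
\[
\E[N]\le C\left(T\min\left\{\log T,\ \frac1{\omega_{k_*}}\right\}+\frac{\log(1/\eps)}{\Delta^2}\right).
\]
\end{thm}
\begin{proof} See Appendix D. \end{proof}

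\noindent{\bf Remark 1.} For fixed $\Delta$ and $\eps$ the cost is $O(1/\pi)$. Sequential thresholding in \cite{MTN} attains this order using knowledge of $P_0$ and $\pi$.

\section{Limitations when the Parameters Are Unknown}

Let $P_0=\mathrm{Bernoulli}(1/2)$ and $P_1=\mathrm{Bernoulli}(1/2+\Delta)$, and write $\E_{\pi,\Delta}$ for expectation in this instance. Here $D(P_1\|P_0)\le4\Delta^2$, so Theorem~\ref{thm:five} shows that the term $\Delta^{-2}\log(1/\eps)$ is needed even with known parameters. The next theorem explains the other term. A procedure that must handle several gaps pays the sum of their separate costs.

\begin{thm}\label{thm:sum}
Suppose that one procedure has $P_e\le1/3$ for all $\pi,\Delta\in(0,1/2]$. If $\pi_1,\dots,\pi_n>0$ and $\sum_k\pi_k\le1/2$, then
\[
\max_{1\le k\le n}\E_{\pi_k,2^{-k}}[N]\ge c\sum_{k=1}^n\frac{4^k}{\pi_k},
\]
where $c>0$ is an absolute constant.
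\end{thm}
\begin{proof} See Appendix E. \end{proof}

\begin{cor}
Any such procedure has the following properties.
\begin{enumerate}
\item For every $T\ge16$ there is an instance with $1/(\pi\Delta^2)=T$ and $\E_{\pi,\Delta}[N]\ge c\,T\,(\lfloor\log_4T\rfloor-1)$.
\item If positive numbers $\omega_k$ satisfy $\limsup_{\pi\to0}\pi4^{-k}\,\E_{\pi,2^{-k}}[N]\le1/\omega_k$ for all $k$, then $\sum_k\omega_k\le1/c$.
\end{enumerate}
\end{cor}
\begin{proof}
For the first claim take $n=\lfloor\log_4T\rfloor-1$ and $\pi_k=4^k/T$. For the second fix $n$, take $\pi_k=4^k/(\omega_ks)$, and let $s\to\infty$.
\end{proof}

\noindent{\bf Remark 2.} Thus neither the factor $\log T$ nor the summability of the weights can be dispensed with in Theorem~\ref{thm:adapt}, even when $P_0$ is known.

\section{Examples}\label{sec:ex}

\noindent{\bf Example 1.} \emph{Gaussian populations.} For $P_0=\mathcal N(-\mu,1)$ and $P_1=\mathcal N(\mu,1)$,
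\[
K=\exp\Big(2\sum_{n\ge1}\Phi(-\mu\sqrt n)/n\Big),
\]
where $\Phi$ is the standard normal distribution function. At $\mu=1$ this is about $1.56$, while the lower bound in \eqref{eq:old} gives $1$. The bounds of \cite{MTN} were shown to meet in the limits $\mu\to0$ and $\mu\to\infty$. Corollary~\ref{cor:rare} gives the constant for every $\mu$.

\medskip
\noindent{\bf Example 2.} \emph{Biased coins.} Let $P_0$ and $P_1$ be Bernoulli with means $1/2-b$ and $1/2+b$, where $0<b<1/2$. Put $a=\log\frac{1+2b}{1-2b}$. Then, for all $\pi$ and $\eps$,
\begin{equation}\label{eq:coin}
N^*=\frac{1-\eps}{2b}\sum_{j\ge0}(1+\rho e^{-ja})(1-e^{ja-\ell})^+ .
\end{equation}
To see this, note that $h_1(0)=2b$, that $h_1$ vanishes outside $(-a,a)$, and that it is affine in $e^t$ on $[-a,0]$ and on $[0,a]$. Let $w$ have mass $(1+\rho e^{-ja})/(2b)$ at $ja$ for each $j\geq0$. Then \eqref{eq:adm} holds at multiples of $a$, and both of its sides are affine in $e^{-x}$ in between. So $w$ is admissible, and Theorem~\ref{thm:exact} gives the lower bound.

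For the upper bound, the function $(1-e^{t-\ell})^+$ is convex in $e^t$ and so lies below its interpolant:
\[
(1-e^{t-\ell})^+\le\frac1{2b}\sum_{j\ge0}(1-e^{ja-\ell})^+\,h_1(t-ja),\qquad t\ge0 .
\]
Integrate against any admissible measure and apply Theorem~\ref{thm:exact} again. Letting $\pi\to0$ in \eqref{eq:coin} gives $K=(1+2b)/(8b^2)$. Hence the constant in the upper bound of \cite{MTN} for this example is the optimal one for every $b$ as $\eps\to0$.

\medskip
\noindent{\bf Example 3.} \emph{Infrequent decisive observations.} Let $P_0$ and $P_1$ be uniform on $[0,1]$ and $[q,1+q]$, where $0<q<1$. Both Kullback--Leibler divergences are infinite, while $K=1/q$, $R=1$ and $h_1(t)=q\min\{1,e^t\}$. A mass of $1/(\pi q)$ at $0$ is admissible, so Theorems~\ref{thm:exact} and \ref{thm:sharp} give $N^*=\eta/(\pi q)$. The upper bound of Theorem~\ref{thm:sharp} is attained.

The same effect occurs with finite divergences. If $P_0$ and $P_1$ are Bernoulli with means $q$ and $e^{-1/q}$, then $D(P_0\|P_1)\to1$ as $q\to0$. But $H^2\le q$, so $K\ge1/(4q)$. The lower bound in \eqref{eq:old} is then too small by an unbounded factor.

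\section{Conclusion}

We have expressed the sample complexity of finding an atypical population as a linear program, for arbitrary distributions and unrestricted procedures. We evaluated the program within a factor of five in general, and with the sharp constant, uniformly over distributions, when atypical populations are rare. For bounded samples with unknown parameters, a logarithmic factor is necessary and sufficient. We do not claim that the factor five is the best possible, and the results for unknown parameters hold only up to absolute constants.

\section*{Appendix A}

\begin{lem}\label{lem:occ}
If $\tau$ is a possibly randomized stopping time with $\P_1(\tau<\infty)=1$, then for every $t\in\R$,
\[
\E_1\Big[\sum_{0\le n<\tau}h_1(t-S_n)\Big]=\E_1[(1-e^{t-S_\tau})^+]-(1-e^t)^+ .
\]
\end{lem}
\begin{proof}
Under $\P_1$ the walk takes values in $(-\infty,\infty]$. On this set $\phi(x)=(1-e^{t-x})^+$ is bounded, and \eqref{eq:h} gives
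\begin{equation}\label{eq:drift}
\E_1[\phi(x+L)]-\phi(x)=h_1(t-x).
\end{equation}
Summing increments proves the identity for $\tau\wedge n$. Let $n\to\infty$, using monotone convergence on the left and bounded convergence on the right.
\end{proof}

\emph{Proof of Theorem \ref{thm:exact}, lower bound:} Take a procedure with $P_e\le\eps$, and let $N_i$ be the number of samples it draws from population $i$. The other populations and the internal randomness are independent of population $i$. Given these and the first $n$ samples of $i$, we can run the procedure until it either stops or requests sample $n+1$ of $i$. Hence $(N_i,\{I=i\})$ is a randomized test of population $i$. Its acceptance probabilities satisfy
\[
\pi\sum_i\alpha_{1,i}=1-P_e,\qquad(1-\pi)\sum_i\alpha_{0,i}=P_e .
\]
Let $t\ge0$. For this test, the right side of Lemma~\ref{lem:occ} is at least $\E_1[1-e^{t-S_{N_i}};I=i]$, which is at least $\alpha_{1,i}-e^t\alpha_{0,i}$ by \eqref{eq:com}. Writing $S_{i,n}$ for the walk of population $i$, we obtain
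\[
\pi\sum_i\E_1\Big[\sum_{n<N_i}h_1(t-S_{i,n})\Big]\ge1-P_e-\frac{e^tP_e}{\rho}\ge(1-\eps)(1-e^{t-\ell}).
\]
The left side is nonnegative, so we may take the positive part on the right. Integrate against an admissible $w$, and use \eqref{eq:adm} and then \eqref{eq:com}:
\begin{align*}
(1-\eps)\int(1-e^{t-\ell})^+w(dt)&\le\pi\sum_i\E_1\Big[\sum_{n<N_i}(1+\rho e^{-S_{i,n}})\Big]\\
&\le\sum_i\big(\pi\E_1[N_i]+(1-\pi)\E_0[N_i]\big)=\E[N].
\end{align*}

\emph{Proof of Theorem \ref{thm:exact}, attainment:} As a function of the error level in $(0,1]$, $N^*$ is nonincreasing, and it is finite by \eqref{eq:NS}. It is convex because procedures can be mixed. A supporting line at $\eps$ gives $\lambda\ge0$ such that every procedure satisfies
\[
\E[N]+\lambda P_e\ge a:=N^*+\lambda\eps .
\]
(For $P_e=0$, let the error level tend to zero.) A blind guess shows that $a\le\lambda$, so $b:=\rho(\lambda-a)\ge0$. By \eqref{eq:repeat}, every test with bounded $\tau$ satisfies
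\begin{equation}\label{eq:lag}
a\alpha_1-b\alpha_0-\E_1[\tau]-\rho\,\E_0[\tau]\le0 .
\end{equation}
This also holds, trivially, if $\alpha_0=\alpha_1=0$.

For $y\ge0$ define
\[
f_0(y)=(a-by)^+,\qquad f_{n+1}(y)=\max\big\{f_0(y),\ \E_1[f_n(ye^{-L})]-1-\rho y\big\}.
\]
By induction each $f_n$ is convex and nonincreasing, and $f_0\le f_n\le f_{n+1}\le a$. Backward induction gives a stopping time $\tau\le n$ with
\[
f_n(1)=\E_1\Big[f_0(e^{-S_\tau})-\sum_{j<\tau}(1+\rho e^{-S_j})\Big].
\]
Make it a test by accepting when $a>be^{-S_\tau}$, and by stopping and rejecting at once if the walk reaches $-\infty$, which is a $\P_1$-null event. By \eqref{eq:com}, $f_n(1)$ equals the left side of \eqref{eq:lag} for this test. Hence $f_n(1)=0$.

The limit $f=\lim_n f_n$ is convex, nonincreasing and zero on $[1,\infty)$. It is continuous at $0$ because $a-by\le f(y)\le a$. So $f(y)=\int_{(0,1]}(s-y)^+f''(ds)$ for all $y\ge0$, where $f''$ is the second derivative as a measure. Let $w$ be the image of $s\,f''(ds)$ under $t=-\log s$. Then
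\[
f(y)=\int_{[0,\infty)}(1-e^ty)^+\,w(dt).
\]
Passing to the limit in the recursion gives $\E_1[f(ye^{-L})]-f(y)\le1+\rho y$. With $y=e^{-x}$ and \eqref{eq:drift}, this says that $w$ is admissible. Its value is
\[
(1-\eps)f(1/\gamma)\ge(1-\eps)(a-b/\gamma)=(1-\eps)a-\eps(\lambda-a)=N^*,
\]
which completes the proof.

\section*{Appendix B}

For the test \eqref{eq:sprt}, define a measure $\nu$ on $[0,\ell)$ and two numbers by
\[
\nu(\cdot)=\frac1{\alpha_1-\alpha_0}\E_1\Big[\sum_{n<\tau}\mathbf 1\{S_n\in\cdot\}\Big],\qquad U_1=\int\nu(dx),\qquad U_0=\int e^{-x}\nu(dx).
\]

\begin{lem}\label{lem:nu}
We have $N_{\mathrm S}=\eta(U_1+\rho U_0)$, and $\int h_1(t-x)\,\nu(dx)\le\min\{1,e^t\}$ for all $t\in\R$.
\end{lem}
\begin{proof}
The first claim follows from \eqref{eq:NS} and \eqref{eq:com}, since $S_n$ is finite for $n<\tau$. For the second, let $g(t)$ be the right side of Lemma~\ref{lem:occ}. As $S_\tau\le0$ off $A$, we have $g(0)=\E_1[1-e^{-S_\tau};A]=\alpha_1-\alpha_0$. For $t\ge0$, clearly $g(t)\le g(0)$. For $t\le0$, the inequality $(1-e^ty)^+\le1-e^t+e^t(1-y)^+$ gives $g(t)\le e^tg(0)$.
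\end{proof}

\emph{Proof of Theorem \ref{thm:five}, upper bound:} Let $[a,a+r]$ attain $D_1(r)$. For $x\in[0,\ell)$, as $t$ runs over $[a,a+r+\ell]$, the point $t-x$ covers $[a,a+r]$. Integrating Lemma~\ref{lem:nu} over these $t$ gives
\begin{equation}\label{eq:U1}
U_1\le\frac{r+\ell}{D_1(r)}\qquad\text{for every }r>0 .
\end{equation}
Lemma~\ref{lem:nu} can also be written as $\int h_0(t-x)e^{-x}\nu(dx)\le\min\{e^{-t},1\}$. Let $[a,a+m]$ attain $D_0(m)$, with $a\in[-m,0]$. Integrating over $[a,a+m+\ell]$ gives
\[
D_0(m)\,U_0\le\min\{m+\ell,\ m+1\}=2m .
\]
Together with \eqref{eq:U1} at $r=\ell$, this proves $N_{\mathrm S}\le2B$.

\emph{Proof of Theorem \ref{thm:five}, lower bound:} Set
\[
u(dt)=\frac{e^{-t}\mathbf 1_{[0,m]}(t)}{D_0(m)}\,dt,\qquad v(dt)=\frac{\mathbf 1_{[0,\ell]}(t)}{D_1(\ell)}\,dt .
\]
Then $\int h_1(t-x)v(dt)\le1$. Since $e^{-t}h_1(t-x)=e^{-x}h_0(t-x)$, also $\int h_1(t-x)u(dt)\le e^{-x}$. So $\rho u+v$ is admissible, and Theorem~\ref{thm:exact} gives
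\[
N^*\ge\eta\left(\frac{\rho}{D_0(m)}\int_0^m\frac{e^{-t}-e^{-\ell}}{1-e^{-\ell}}\,dt+\frac1{D_1(\ell)}\cdot\frac{\ell-1+e^{-\ell}}{1-e^{-\ell}}\right).
\]
The last fraction is at least $\ell/2$, because $\tanh(\ell/2)\le\ell/2$. The integrand is nondecreasing in $\ell$, so the integral is at least its value at $\ell=m$, which is $m\,(\frac1m-\frac1{e^m-1})$. The factor in parentheses decreases in $m$ and equals $1-\frac1{e-1}>\frac25$ at $m=1$. Hence $N^*\ge\frac25B$.

\section*{Appendix C}

Let $Z$ have the law of $-\inf_{n\ge0}S_n$ under $\P_1$, and let $M$ have the law of $\sup_{n\ge0}S_n$ under $\P_0$. The maximal inequality for nonnegative supermartingales gives
\begin{equation}\label{eq:ville}
\P(Z>z)\le e^{-z},\qquad\P(M>z)\le e^{-z}\qquad(z\ge0).
\end{equation}
In particular, $\E[\min\{e^Z,\gamma\}]$ and $R=\E[\min\{e^M,\gamma\}]$ lie in $[1,1+\ell]$.

We use the Sparre Andersen identity \cite[Sec.~XII.7]{Feller}: for a real random walk and $\sigma=\min\{n\ge1:S_n\le0\}$,
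\begin{equation}\label{eq:SA}
1-\E[z^\sigma]=\exp\Big(-\sum_{n\ge1}\frac{z^n}{n}\P(S_n\le0)\Big),\qquad0\le z<1 .
\end{equation}
It extends to steps that may take one of the values $\pm\infty$: replace that value by $\pm c$ and let $c\to\infty$.

\begin{lem}\label{lem:WH}
For all $x\in\R$,
\[
K\,\E[h_1(Z-x)]\le e^{-x},\qquad K\,\E[e^Mh_1(x-M)]\le1,
\]
with equality in both when $x\ge0$.
\end{lem}
\begin{proof}
Let $\xi=Z-L$, where $L$ has its law under $\P_1$ and is independent of $Z$. Conditioning on the first step of the walk shows that $\xi^+$ has the law of $Z$. By \eqref{eq:drift},
\[
\E[h_1(Z-x)]=\E\big[(1-e^{\xi-x})^+-(1-e^{\xi^+-x})^+\big].
\]
The expression in brackets vanishes if $\xi\ge0$. If $\xi<0$, it is at most $e^{-x}(1-e^\xi)$, with equality when $x\ge0$. Thus $\E[h_1(Z-x)]\le\kappa e^{-x}$, with equality for $x\ge0$, where $\kappa=\E[(1-e^\xi)^+]$.

To identify $\kappa$, apply Lemma~\ref{lem:occ} to $\sigma\wedge n$ and average over $t=Z$, taken independent of the walk. Since $S_j\ge0$ for $j<\sigma$, the equality case and \eqref{eq:com} give
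\[
\kappa\,\E_0[\sigma\wedge n]=\E_1[(1-e^{Z-S_{\sigma\wedge n}})^+].
\]
By \eqref{eq:bhat}, $S_n\to\infty$ almost surely under $\P_1$. Letting $n\to\infty$ gives $\kappa\,\E_0[\sigma]=\P_1(\sigma=\infty)$. Now let $z\uparrow1$ in \eqref{eq:SA}, first dividing by $1-z$ in the case of $\P_0$:
\[
\P_1(\sigma=\infty)=\exp\Big(-\sum_{n\ge1}\frac{\P_1(S_n\le0)}n\Big),\qquad
\E_0[\sigma]=\exp\Big(\sum_{n\ge1}\frac{\P_0(S_n>0)}n\Big).
\]
Both series converge, because
\begin{equation}\label{eq:TV}
\P_1(S_n\le0)+\P_0(S_n>0)=1-\mathrm{TV}(P_0^{\otimes n},P_1^{\otimes n})\le(1-H^2)^n .
\end{equation}
So $\kappa=1/K$, which proves the first statement. Exchanging $P_0$ and $P_1$ leaves $K$ unchanged, replaces $Z$ by $M$, and replaces $h_1(t)$ by $e^th_1(-t)$. This gives the second.
\end{proof}

\emph{Proof of Theorem \ref{thm:sharp}:} The measure $\nu$ is carried by $[0,\ell)$, so the equality cases of Lemma~\ref{lem:WH} apply at $x$ and at $\ell-x$. With Lemma~\ref{lem:nu},
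\begin{align}
U_0&=K\,\E\Big[\int h_1(Z-x)\,\nu(dx)\Big]\le K,\label{eq:U0}\\
U_1&=K\,\E\Big[e^M\!\int h_1(\ell-M-x)\,\nu(dx)\Big]\le K\,\E[e^M\min\{1,e^{\ell-M}\}]=KR.\nonumber
\end{align}
This proves the upper bound.

For the lower bound, define measures on $[0,\infty)$ by
\[
u'(\cdot)=K\,\P(Z\in\cdot),\qquad v'(\cdot)=K\,\E[e^M;\ \ell-M\in\cdot,\ M\le\ell].
\]
By Lemma~\ref{lem:WH}, $\rho u'+v'$ is admissible. By \eqref{eq:ville},
\begin{align*}
\frac1K\int(1-e^{t-\ell})^+u'(dt)&=1-\frac{\E[\min\{e^Z,\gamma\}]}{\gamma}\ge\Big(1-\frac1\gamma\Big)\Big(1-\frac{\ell}{\gamma-1}\Big),\\
\frac1K\int(1-e^{t-\ell})^+v'(dt)&=\E[e^M-1;M\le\ell]=R-1-(\gamma-1)\P(M>\ell)\ge\Big(1-\frac1\gamma\Big)(R-2).
\end{align*}
The last step also uses $R\ge1$. Theorem~\ref{thm:exact} now gives
\[
N^*\ge\eta K\Big(\rho+R-2-\frac{\rho\,\ell}{\gamma-1}\Big).
\]
The stated bound follows because $\rho+R\ge1/\pi$.

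\emph{Proof of Corollary \ref{cor:rare}:} The limit follows from Theorem~\ref{thm:sharp} and $R\le1+\ell$. The bounds $1\le K\le1/H^2$ follow from \eqref{eq:K} and \eqref{eq:TV}. Integrating $e^{-x}=K\,\E[h_1(Z-x)]$ over $x\ge0$ and using \eqref{eq:ints} gives $1\le K\,D(P_1\|P_0)$. By symmetry, $1\le K\,D(P_0\|P_1)$. Integrating the same identity against $e^{x/2}$ gives $2\le4KH^2\,\E[e^{Z/2}]$, and $\E[e^{Z/2}]\le2$ by \eqref{eq:ville}.

\emph{Proof of Corollary \ref{cor:both}:} Use the admissible measure $\rho u'+v$, with $v$ from Appendix~B, for a lower bound. Use \eqref{eq:U0} and \eqref{eq:U1} with $r=\sqrt\ell$ for an upper bound. This gives
\[
K\rho\Big(1-\frac{1+\ell}\gamma\Big)+\frac{\ell-1}{D_1(\ell)}\le\frac{N^*}{1-\eps}\le K\rho+\frac{\ell+\sqrt\ell}{D_1(\sqrt\ell)} .
\]
Both $D_1(\ell)$ and $D_1(\sqrt\ell)$ tend to $D(P_1\|P_0)$.

\section*{Appendix D}

\emph{Proof of Theorem \ref{thm:adapt}:} Here $C$ denotes absolute constants, and $\mu=(1-\pi)\Delta\ge\Delta/2\ge2^{-k_*}$. Given the candidate's label, the rounds are independent. By Hoeffding's inequality, $V_r$ deviates from its mean by at least $s$ in a given direction with probability at most $e^{-n_rs^2/2}$.

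A typical candidate is output in round $r$ of trial $i$ with probability at most $\eps/(i^2n_r)$. Summing over $i$ and $r$ gives $P_e\le\eps$.

To bound the cost, generate all rounds of all trials in advance, using disjoint sets of populations for different trials. The trials are then independent. Put $a_r=2^{-k-r}$, so that $n_ra_r^2=4^r$. Call a trial \emph{persistent} if $V_r\ge a_r$ for every $r$. A trial with a typical candidate is almost surely not persistent. Let $k_i$ be the scale of trial $i$, and let $c_i$ be the number of samples it would use if started. We need three estimates.

\emph{1) Trials that are not persistent.} Suppose that $r\ge2$ is the first round with $V_r<a_r$. Then $V_{r-1}\ge2a_r$. Whatever the common mean of $V_{r-1}$ and $V_r$ is, either $V_{r-1}$ exceeds it by $a_r/2$ or $V_r$ falls short of it by $a_r/2$. This has probability at most $2\exp(-4^r/128)$. The cost through round $r$ is at most $3n_r$. Summing over $r\geq1$ gives
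\[
\E[c_i;\ \text{not persistent}]\le C4^{k_i}.
\]

\emph{2) Persistent trials.} Given persistence, the candidate is atypical and the rounds are still independent. Each $V_r$ is conditioned on $\{V_r\ge a_r\}$, which makes it stochastically larger. Once $n_r\ge C\mu^{-2}\log(2i/(\eps\mu))$, we have $n_r\mu^2\ge8\log(i^2n_r/\eps)$, so the output threshold is at most $\mu/2$. From then on, each round fails to output with probability at most $e^{-n_r\mu^2/8}\le1/n_r\le1/64$, while the round sizes grow by a factor of $16$. Therefore
\[
\E[c_i\mid\text{persistent}]\le C\Big(4^{k_i}+\mu^{-2}\log\frac{2i}{\eps\mu}\Big).
\]

\emph{3) The first persistent trial.} Let $J$ be its index and $G$ its epoch. At scale $k_*$ we have $\mu\ge2a_r$ for all $r$. An atypical candidate at this scale is thus persistent with probability at least $1-\sum_{r\ge1}e^{-4^r/2}\ge1/2$. Hence, for $j\ge k_*$,
\[
\P(G>j)\le e^{-y_j/2},\qquad y_j:=\pi\Big(\frac1j+\omega_{k_*}\Big)4^{j-k_*}\ge\Big(\frac1j+\omega_{k_*}\Big)\frac{4^j}{16T}.
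\]
Put $\Gamma=\min\{\log T,1/\omega_{k_*}\}\ge\log2$. The least $j\ge k_*$ with $y_j\ge1$ satisfies $4^j\le CT\Gamma$. Since $y_{j+1}\ge2y_j$, it follows that $\E[4^G]\le CT\Gamma$. The sum of $4^{k_i}$ over epoch $j$ is at most $4^{j+1}$, so
\[
\E[J]\le\E\Big[\sum_{i\le J}4^{k_i}\Big]\le CT\Gamma .
\]

The procedure never passes trial $J$, and the event $\{J\ge i\}$ is independent of trial $i$. The three estimates and Jensen's inequality give
\[
\E[N]\le C\,\E\Big[\sum_{i\le J}4^{k_i}+\mu^{-2}\log\frac{2J}{\eps\mu}\Big]\le CT\Gamma+\frac C{\Delta^2}\log\frac{CT\Gamma}{\eps\Delta}.
\]
Finally, $k_*\le C\Gamma$, because $\omega_{k_*}\le1/k_*$ and $4^{k_*}\le8T$. Thus
\[
\log(CT\Gamma/\Delta)\le C(\log\pi^{-1}+k_*+\Gamma)\le C\Gamma/\pi,
\]
and the theorem follows.

\section*{Appendix E}

\emph{Proof of Theorem \ref{thm:sum}:} Write $\P^{(k)}$ for the instance $(\pi_k,2^{-k})$, and $\Q$ for the law under which all coins are fair. We may assume that $\bar N=\max_k\E_{\pi_k,2^{-k}}[N]$ is finite. Put $s=\lfloor4\bar N\rfloor$. Markov's inequality gives $\P^{(k)}(N\le s)\ge3/4$.

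A run with $N\le s$ samples or outputs at most $s+1$ populations. Under prior $\pi$ we therefore have $P_e\ge(1-\pi)^{s+1}\Q(N\le s)$. Letting $\pi\to0$ gives $\Q(N\le s)\le1/3$.

Halt the procedure after $s$ samples, and let $d_k$ be the divergence $D(\Q\|\P^{(k)})$ between the laws of the halted run. By Pinsker's inequality,
\begin{equation}\label{eq:pinsker}
d_k\ge2\,(3/4-1/3)^2\ge1/3 .
\end{equation}

Fix $k$, and write $\pi=\pi_k$ and $\Delta=2^{-k}$. Let $\tau_i$ be the number of samples of coin $i$ in the halted run, and let $\Lambda^{(i)}$ be their likelihood ratio. The likelihood ratio of the run is $\prod_i(1+\pi(\Lambda^{(i)}-1))$. At most $s$ factors differ from $1$, and all lie in $[1/2,2^s]$. As in Appendix~A, $\tau_i$ is a randomized stopping time for coin $i$. It is bounded, so $\E_\Q[\Lambda^{(i)}]=1$. Hence
\[
d_k=\sum_i\E_\Q\big[\psi\big(\pi(\Lambda^{(i)}-1)\big)\big],\qquad\psi(y)=y-\log(1+y).
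\]
For $y\ge-1/2$ we have $0\le\psi(y)\le\min\{y^2,|y|\}$.

Fix a coin and drop its index. Under $\Q$ its likelihood ratio is the martingale $\Lambda_j=\prod_{l\le j}(1+2\Delta\zeta_l)$, where the $\zeta_l$ are fair signs. Let $\sigma$ be the first $j$ with $\Lambda_j\ge2$, so that $\Lambda_\sigma\le4$. Orthogonality of increments and optional stopping give
\[
\E_\Q[(\Lambda_{\tau\wedge\sigma}-1)^2]\le16\Delta^2\,\E_\Q[\tau],\qquad
\E_\Q[\Lambda_\tau+1;\ \sigma\le\tau]\le5\,\Q(\sigma\le\tau).
\]
Using $\psi(y)\le y^2$ on $\{\sigma>\tau\}$ and $\psi(y)\le|y|$ on its complement,
\begin{equation}\label{eq:psi}
\E_\Q[\psi(\pi(\Lambda_\tau-1))]\le16\pi^2\Delta^2\,\E_\Q[\tau]+5\pi\,\Q(\sigma\le\tau).
\end{equation}

Let $W_j=\zeta_1+\dots+\zeta_j$ and $\tau'=\tau\wedge4^k$. Since $\Lambda_j\le e^{2\Delta W_j}$, we have $W_\sigma\ge1/(3\Delta)$. Burkholder's inequality \cite{Burk} states that $\E_\Q[\max_{j\le\tau'}W_j^4]\le C\,\E_\Q[\tau'^2]$ for an absolute constant $C$. By Markov's inequality,
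\[
\Q(\sigma\le\tau)\le\Q(\tau\ge4^k)+\Q\Big(\max_{j\le\tau'}W_j\ge\frac1{3\Delta}\Big)\le(1+81C)\,\Delta^4\,\E_\Q[\tau'^2].
\]
Substitute this in \eqref{eq:psi}, sum over the coins, and divide by $\pi\Delta^2$. With $C'=5(1+81C)$,
\[
\frac{4^k}{\pi_k}\,d_k\le\E_\Q\Big[\sum_i\Big(16\pi_k\tau_i+C'\min\{4^{-k}\tau_i^2,\ 4^k\}\Big)\Big].
\]
The law of the $\tau_i$ under $\Q$ does not depend on $k$. Splitting at $4^k=x$ shows that $\sum_{k\ge1}\min\{4^{-k}x^2,4^k\}\le3x$ for all $x\ge0$. Now sum over $k$, and use \eqref{eq:pinsker}, $\sum_k\pi_k\le1/2$ and $\sum_i\tau_i\le s\le4\bar N$:
\[
\frac13\sum_{k=1}^n\frac{4^k}{\pi_k}\le4(8+3C')\,\bar N .
\]
This proves the theorem.

\end{document}
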